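\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Exact order of the deviation from synchrony in each cluster of a network with parameter mismatches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A network of identical oscillators can split into clusters that are each exactly synchronized. A parameter mismatch of size $\epsilon$ spoils this synchrony. Existing theory predicts a deviation linear in $\epsilon$, even in a cluster that feels the mismatch only because it is intertwined with another cluster. Here we determine the order of the deviation for the full nonlinear dynamics. We assign to each cluster an exponent $k\in\{1,2,\dots,\infty\}$, computed by linear algebra from the network and the direction of the mismatch. Under uniform transverse stability, the deviation is $O(\epsilon^k)$ at all late times, on periodic and chaotic attractors alike. If the limiting stationary state has only a negative transverse Lyapunov exponent, so that bubbling is allowed, the deviation divided by $\epsilon^k$ converges in distribution. For generic oscillators of any dimension $n\geq2$ and a fixed coupling function, oscillating clusters attain the exponent $k$. The linear law holds for intertwined pairs but fails in general. Every value of $k$ occurs within an intertwined cluster set, and a single detuned oscillator can produce exponents that grow exponentially with the size of the network.
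\end{abstract}

\maketitle

\section{Introduction}

Coupled oscillators often adjust their motion until they move together~\cite{pikovsky}. In a network, this may happen only within subsets of the oscillators, which is known as cluster synchronization (CS). The possible CS patterns of identical oscillators are determined by the network, through its symmetries and more generally its equitable partitions~\cite{golubitsky,pecora}. Some clusters owe their existence to symmetries that also move other clusters. Such clusters form \emph{intertwined cluster sets}~\cite{pecora,cho2017}.

Real oscillators are never identical, so one needs to know how far each cluster departs from synchrony under a parameter mismatch of size $\epsilon$. The standard approach adds a forcing term to the variational equation. It was developed for complete synchronization~\cite{restrepo,sun,porfiri} and then extended to non-intertwined clusters~\cite{sorrentino2016} and to groups of different oscillators~\cite{panahi}. Cho~\cite{cho2019} extended it to intertwined sets and concluded that a mismatch in one cluster makes every cluster of the set deviate linearly in $\epsilon$.

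Other work has gone beyond this approach in several directions. Higher-order expansions describe how mismatches shift the stability of complete synchronization~\cite{acharyya,nazerian}. Contraction arguments give nonlinear upper bounds of order $\epsilon$~\cite{pham,pereira}. The dependence between clusters can be one-way~\cite{lodi}, and equitable partitions can make linear response channels vanish~\cite{xiao}. Closest in spirit to the present work is the ``reluctant'' synchrony breaking of von der Gracht, Nijholt, and Rink~\cite{gracht}. They proved that two nodes of a hypernetwork can separate as a high power of a bifurcation parameter along a branch of steady states. None of these results gives the order in $\epsilon$ of the deviation of an arbitrary oscillating cluster.

In this paper, we determine that order for every network, pattern, and direction of mismatch. We define an exponent $k_m$ for each cluster and prove that its deviation is of order at most $\epsilon^{k_m}$. The proof neither linearizes the dynamics nor assumes that the perturbed trajectory follows an unperturbed one. We then prove a matching lower bound for generic oscillators. The linear law of Ref.~\cite{cho2019} is the case $k_m=1$, and we exhibit intertwined sets in which $k_m$ is any positive integer or infinite.

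Section~\ref{sec:model} introduces the model, and Sec.~\ref{sec:background} recalls CS patterns and their stability. Section~\ref{sec:main} defines the exponents and states the results. Section~\ref{sec:example} works out examples, and Sec.~\ref{sec:discussion} discusses the scope of the results. The three theorems are proved in the appendices.

\section{Model}
\label{sec:model}

We consider $N$ oscillators with states $x_i\in\R^n$ and constant parameters $\mu_i\in\R^q$, governed by
\begin{equation}
\dot x_i=F(x_i,\mu_i)+\sigma\sum_{j=1}^N A_{ij}H(x_j).
\label{eq:model}
\end{equation}
The functions $F$ and $H$ are $C^\infty$, and $\sigma\neq0$. The matrix $A$ is any real $N\times N$ matrix, so directed, weighted, and Laplacian couplings are included.

The oscillators are partitioned into clusters $C_1,\dots,C_M$, and
\begin{equation}
\mu_i=\overline\mu^m+\epsilon v_i\qquad(i\in C_m),
\end{equation}
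with $0<\epsilon\leq1$. The nominal values $\overline\mu^m$ may be equal or different. The $q$ components of the $v_i$ form vectors $v^{(1)},\dots,v^{(q)}\in\R^N$, which specify the direction of the mismatch. We abbreviate Eq.~(\ref{eq:model}) as $\dot x=\cF(x,\epsilon)$ with $x\in\R^N\otimes\R^n$. An $N\times N$ matrix applied to $x$ acts on the first factor.

As in Ref.~\cite{cho2019}, the deviation of $C_m$ is measured by the standard deviation $\sigma_m$ of its states and by the time average $\Omega_m$:
\begin{equation}
\sigma_m^2=\frac{1}{2|C_m|^2}\sum_{i,j\in C_m}\|x_i-x_j\|^2,\qquad
\Omega_m=\lim_{T\to\infty}\frac1T\int_0^T\sigma_m(t)\,dt .
\end{equation}
If the limit does not exist, $\Omega_m$ denotes any accumulation point.

\section{Background}
\label{sec:background}

\subsection{CS patterns and intertwined cluster sets}

Let $E_m$ be the diagonal projection onto the oscillators of $C_m$. Let $V_0\subseteq\R^N$ be the space of vectors that are constant on each cluster. We assume that the partition is \emph{equitable}, that is, $AV_0\subseteq V_0$. Then the CS manifold $\cS=V_0\otimes\R^n$ is invariant at $\epsilon=0$~\cite{golubitsky}. A point $s\in\cS$ consists of $M$ cluster states $s_m$, which follow the quotient dynamics
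\begin{equation}
\dot s_m=F(s_m,\overline\mu^m)+\sigma\sum_{m'}\widetilde A_{mm'}H(s_{m'}),
\label{eq:quotient}
\end{equation}
where $\widetilde A_{mm'}=\sum_{j\in C_{m'}}A_{ij}$ for any $i\in C_m$.

The orbits of any group of automorphisms of $A$ form an equitable partition. A set of two or more clusters is \emph{intertwined} if it is the set of nontrivial orbits of some group of automorphisms, while no nonempty proper subset of it has this property~\cite{cho2017,cho2019}.

\subsection{Transverse stability}

At $s\in\cS$ and $\epsilon=0$, the Jacobian of $\cF$ is
\begin{equation}
J(s)=\sum_m E_m\otimes D_xF(s_m,\overline\mu^m)+\sigma\sum_m AE_m\otimes DH(s_m).
\end{equation}
Let $P_1$ be the orthogonal projection onto $V_0^\perp$. Let $\Phi_t(s)$ be the propagator of $\dot y=P_1J(s(t))y$ on $\cS^\perp$ along the quotient solution that starts at $s$. The largest transverse Lyapunov exponent is $\Lambda(s)=\limsup_{t\to\infty}t^{-1}\ln\|\Phi_t(s)\|$.

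Reference~\cite{cho2019} passes from $\Lambda<0$ to a uniform exponential bound on $\Phi_t$. On a chaotic attractor these conditions differ, since transversely unstable orbits may be embedded in the attractor and cause bursts known as bubbling~\cite{ashwin,restrepo}. We therefore treat two hypotheses separately.

\begin{itemize}
\item[(U)] There is a compact set $\cD\subset\cS$ that the quotient flow maps into its interior in $\cS$ for all $t>0$. There are $\gamma,\lambda>0$ with $\|\Phi_t(s)\|\leq\gamma e^{-\lambda t}$ for all $s\in\cD$ and $t\geq0$.
\item[(L)] Along a sequence $\epsilon\to0$, Eq.~(\ref{eq:model}) has invariant probability measures $\nu_\epsilon$ supported in a fixed ball. They converge weakly to a measure $\nu$ supported on $\cS$. There is $\lambda>0$ with $\Lambda\leq-\lambda$ almost everywhere with respect to $\nu$.
\end{itemize}

Hypothesis (L) says that the statistics of the mismatched network approach those of a CS state with a negative transverse exponent. It assumes no rate of convergence, and it permits bursts of order one. To study one intertwined set regardless of the rest of the network, one may take the pattern consisting of that set and singletons. Then $\Phi_t$ is the propagator used in Ref.~\cite{cho2019}.

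\section{Order of the deviation in each cluster}
\label{sec:main}

\subsection{Response exponents}

Linear terms spread the mismatch through $A$ and the $E_m$, and nonlinear terms multiply deviations at the same node. We record both effects in a chain of subspaces. Write $u\circ w$ for the entrywise product in $\R^N$. For $k\geq1$, let $V_k$ be the smallest subspace of $\R^N$ that
\begin{itemize}
\item[(i)] contains $V_{k-1}$ and $v^{(1)},\dots,v^{(q)}$;
\item[(ii)] contains $u\circ w$ for all $u\in V_a$ and $w\in V_b$ with $a,b\geq1$ and $a+b=k$;
\item[(iii)] is mapped into itself by $A$ and by every $E_m$.
\end{itemize}
Thus $V_a\circ V_b\subseteq V_{a+b}$ for all $a,b\geq0$. For oscillators $i,j$ in the same cluster, define the \emph{response exponents}
\begin{equation}
k_{ij}=\min\{k:\ w_i\neq w_j\text{ for some }w\in V_k\},\qquad
k_m=\min_{i,j\in C_m}k_{ij},
\label{eq:exponent}
\end{equation}
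where the minimum of the empty set is $\infty$. They do not depend on $F$, $H$, or $\sigma$.

The chain is constant from some index $K$ on, and we write $V_\infty=V_K$. This space contains the constants and is closed under $\circ$. By polynomial interpolation, it consists of all vectors that are constant on the cells of some partition. That partition is equitable, refines the pattern, and has $v_i$ constant on each cell. It is the coarsest such partition, because the space of any other one contains every $V_k$ by induction. Hence $V_\infty\otimes\R^n$ is invariant for every $\epsilon$, and $k_{ij}=\infty$ exactly when $i$ and $j$ share a cell of this partition.

The exponents are easy to compute. Start a list with the cluster indicators, each of weight $0$. The candidates for the list are the $v^{(\alpha)}$ with weight $1$, the vectors $Aw$ with the weight of $w$, and the products $w\circ w'$ with the sum of the weights, where $w,w'$ are listed. Repeatedly take an untested candidate of least weight, and list it if it is independent of the list. Listed vectors of weight at most $k$ lie in $V_k$, and their span satisfies (i)--(iii), so they form a basis of $V_k$. There are $O(N^2+q)$ candidates, and each test takes $O(N^2)$ arithmetic operations.

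Let $W_k$ be the orthogonal complement of $V_{k-1}$ in $V_k$, with $W_0=V_0$. Let $\Pi_k$, $P_k$, and $P_\infty$ be the orthogonal projections onto $W_k$, $V_{k-1}^\perp$, and $V_\infty^\perp$. They commute with each $E_m$, which is symmetric and preserves the chain. The following selection rule links the chain to the dynamics.

\begin{lemma}
\label{lem:selection}
Let $s\in\cS$, $\theta\in\R$, and $\xi_a\in V_a\otimes\R^n$ for finitely many $a\geq1$. In the Taylor expansion of $\cF(s+\sum_a u^a\xi_a,\,u\theta)$ at $u=0$, the coefficient of $u^l$ lies in $V_l\otimes\R^n$.
\end{lemma}

\begin{proof}
Fix a component of $F$ or $H$ and regard its values at the $N$ nodes as a vector in $\R^N$. Its coefficient of $u^l$ is a sum of entrywise products. Each product has one factor that is a derivative at $s$, which lies in $V_0$. The other factors are components of the $\xi_a$, which carry $u^a$ and lie in $V_a$, or vectors $\theta v^{(\alpha)}$, which carry $u$ and lie in $V_1$. So each product lies in $V_l$, and $A$ preserves $V_l$.
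\end{proof}

\subsection{Stable, nearly synchronous clusters}

Our first result bounds the deviation for all smooth $F$ and $H$.

\begin{theorem}
\label{thm:upper}
Assume (U). There are $\delta,c,\epsilon_0>0$ such that, for $\epsilon<\epsilon_0$, every solution with $\Pi_0x(0)\in\cD$ and $\|P_1x(0)\|\leq\delta$ is bounded and satisfies
\begin{equation}
\limsup_{t\to\infty}\|x_i(t)-x_j(t)\|\leq c\,\epsilon^{k_{ij}},\qquad
\limsup_{t\to\infty}\sigma_m(t)\leq c\,\epsilon^{k_m}
\end{equation}
for all $m$ and all $i,j\in C_m$. If an exponent is infinite, the corresponding deviation decays exponentially to zero.
\end{theorem}

To find the leading term, we change variables on $V_\infty\otimes\R^n$ by
\begin{equation}
x=s+\sum_{k=1}^K\epsilon^k\xi_k,\qquad s\in\cS,\quad\xi_k\in W_k\otimes\R^n .
\label{eq:rescale}
\end{equation}
Then $\dot\xi_k=\epsilon^{-k}\Pi_k\cF$. By Lemma~\ref{lem:selection}, this expression extends smoothly to $\epsilon=0$. There, $s$ follows Eq.~(\ref{eq:quotient}) and
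\begin{equation}
\dot\xi_k=\frac{1}{k!}\,\Pi_k\,\frac{\partial^k}{\partial u^k}\,
\cF\Big(s+\sum_a u^a\xi_a,\,u\Big)\Big|_{u=0}
=J_k(s)\xi_k+b_k(s,\xi_1,\dots,\xi_{k-1}),
\label{eq:hierarchy}
\end{equation}
where $J_k=\Pi_kJ\Pi_k$ and $b_k$ is a polynomial in $\xi_1,\dots,\xi_{k-1}$. We call Eqs.~(\ref{eq:quotient}) and (\ref{eq:hierarchy}) the \emph{hierarchy}. Each level is a linear equation forced by the lower levels, so solutions exist as long as $s(t)$ does. The first level is the forced variational equation of Refs.~\cite{sorrentino2016,cho2019}, restricted to the modes that the mismatch can reach.

\begin{theorem}
\label{thm:law}
Assume (L). The hierarchy has exactly one invariant probability measure $\hat\nu$ under which $s$ has law $\nu$. If $k=k_{ij}$ is finite, then under $\nu_\epsilon$
\begin{equation}
\epsilon^{-k}(x_i-x_j)\ \longrightarrow\ Z_{ij}:=(\xi_k)_i-(\xi_k)_j
\end{equation}
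in distribution, where $\xi$ has law $\hat\nu$. If $k_m$ is finite, then $\epsilon^{-k_m}\sigma_m$ converges in distribution to $|C_m|^{-1/2}\|E_m\xi_{k_m}\|$. If $k_{ij}=\infty$, then $\nu_\epsilon(x_i\neq x_j)\to0$.
\end{theorem}

Thus bubbling does not alter the order of the typical deviation. Theorems~\ref{thm:upper} and \ref{thm:law} are proved in Appendices~\ref{app:upper} and \ref{app:law}.

\subsection{The exponents are attained}

A lower bound cannot hold for every system. For instance, $F$ might not depend on $\mu$ at all. We show that such failures are exceptional when the clusters oscillate.

Call $s\in\cS$ \emph{regular} if
\begin{itemize}
\item[(a)] the states $s_m$ are pairwise distinct and all velocities $\dot s_m$ are nonzero;
\item[(b)] for all $m,m'$, the range of $DH(s_{m'})$ is not contained in the line spanned by $\dot s_m$.
\end{itemize}
Regularity is an open condition. Condition (b) is automatic if $DH$ has rank at least two. For the $y$-coupled R\"ossler oscillators of Ref.~\cite{cho2019}, it says that no cluster velocity is parallel to the $y$ axis.

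We give $C^\infty(\R^n\times\R^q,\R^n)$ the topology of uniform convergence of all derivatives on compact sets. A subset is \emph{residual} if it contains a countable intersection of open dense sets. Residual sets are dense.

\begin{theorem}
\label{thm:sharp}
Let $n\geq2$, and fix $A$, the pattern, $\overline\mu^m$, $v$, $\sigma$, and $H$. There is a residual set of functions $F$ with the following property. For every invariant probability measure $\hat\nu$ of the hierarchy under which $s$ is bounded, and every pair with $k_{ij}<\infty$,
\begin{equation}
\hat\nu\{\,s\text{ is regular and }Z_{ij}=0\,\}=0 .
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:sharp}. One residual set serves for all attractors at once, and $H$ is not perturbed. Combining the three theorems gives the main result.

\begin{corollary}
\label{cor:exact}
Let $F$ belong to the residual set of Theorem~\ref{thm:sharp}, and let $k_m<\infty$.
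\begin{itemize}
\item[(1)] If (L) holds and $\nu$-almost every state is regular, then $\epsilon^{-k_m}\sigma_m$ converges in distribution to a variable that is almost surely finite and positive.
\item[(2)] If (U) holds and every quotient trajectory in $\cD$ visits a regular state, there are $c_1,c_2>0$ such that, for all small $\epsilon$, every solution in Theorem~\ref{thm:upper} satisfies
\begin{equation}
c_1\,\epsilon^{k_m}\leq\Omega_m\leq c_2\,\epsilon^{k_m}.
\label{eq:exact}
\end{equation}
\end{itemize}
\end{corollary}

\begin{proof}
Part (1) follows from Theorems~\ref{thm:law} and \ref{thm:sharp}, applied to a pair with $k_{ij}=k_m$. The upper bound in (2) is Theorem~\ref{thm:upper}.

Suppose that $\Omega_m/\epsilon^{k_m}\to0$ along a sequence $\epsilon\to0$. Time averages of the corresponding solutions yield invariant measures $\nu_\epsilon$ with $\int\sigma_m\,d\nu_\epsilon=\Omega_m$. By Appendix~\ref{app:upper}, these are supported within $O(\epsilon)$ of $\cD$. A subsequence therefore converges to an invariant measure $\nu$ on $\cD$, and (L) holds. The support of $\nu$ is invariant, so it contains a regular state. Since regularity is open, regular states have positive measure. By Theorems~\ref{thm:law} and \ref{thm:sharp}, the limit law of $\sigma_m/\epsilon^{k_m}$ is not concentrated at zero. Hence its means cannot tend to zero, a contradiction.
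\end{proof}

\subsection{Special case: mismatch confined to one cluster of an intertwined set}

Suppose that $v$ vanishes outside one cluster of an intertwined set. By the definition of $V_1$, we have $k_m=1$ if and only if
\begin{equation}
Xv^{(\alpha)}\text{ is not constant on }C_m
\label{eq:linear}
\end{equation}
for some $\alpha$ and some product $X$ of the matrices $A,E_1,\dots,E_M$. This is the exact generic criterion for the linear law. When it fails, the first-order argument of Ref.~\cite{cho2019} yields a slope equal to zero.

The criterion always holds if $A$ is symmetric, every cluster of the set is a pair, and $v$ is not constant on the mismatched pair. To see this, note that the block of $A$ between two of the pairs has equal row sums and equal column sums. It therefore has the form $\left(\begin{smallmatrix}a&b\\b&a\end{smallmatrix}\right)$. Call the two pairs linked if $a\neq b$. Every node outside the set is fixed by the group that defines the set, so it is coupled equally to both members of each pair. Swapping all pairs in one connected component of the links is thus an automorphism. As the set is intertwined, there is only one component. The matrices $E_mAE_{m'}$ then carry a nonconstant vector from the mismatched pair to every other pair, so all $k_m=1$.

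This covers the five-node example of Ref.~\cite{cho2019}. For larger clusters the conclusion is false, as we show next.

\section{Examples}
\label{sec:example}

The networks below are connected, undirected, and unweighted, and $q=1$. They are built from the parity gadget of Cai, F\"urer, and Immerman~\cite{cfi}. A different parity construction underlies the hypernetworks of Ref.~\cite{gracht}.

\subsection{Three intertwined clusters with an arbitrary exponent}

Fix $r\geq2$, and let
\[
C_1=\{1,\dots,r\}\times\{\pm1\},\qquad C_2=\{\pm1\}^r,\qquad C_3=\{\pm1\}.
\]
Join each $z\in C_2$ to the $r$ nodes $(a,z_a)\in C_1$ and to the node $z_1\cdots z_r\in C_3$. For $r=2$ there are ten oscillators.

Flipping the sign of coordinate $a$ is an automorphism that exchanges the two nodes of $C_3$. These flips and the permutations of the coordinates generate a group with orbits $C_1,C_2,C_3$. An automorphism that preserves the clusters and fixes $C_1$ or $C_2$ pointwise is the identity. A group that fixes $C_3$ pointwise cannot be transitive on $C_2$. So the three clusters are intertwined.

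Let $v$ be any mismatch supported on $C_1$, and put $d_a=(v_{(a,1)}-v_{(a,-1)})/2$. We claim that
\begin{equation}
k_3=\begin{cases}r&\text{if }d_1\cdots d_r\neq0,\\ \infty&\text{otherwise,}\end{cases}
\label{eq:parity}
\end{equation}
and that $k_1=k_2=1$ in the first case.

Let $V'_k$ be spanned by the vectors that are odd under at most $k$ of the flips and even under the others. These spaces contain $V_0$ and satisfy (i)--(iii), so $V_k\subseteq V'_k$. Each spanning vector of $V'_{r-1}$ is even under some flip and is therefore constant on $C_3$. Hence $k_3\geq r$.

Up to a constant on $C_2$, the vector $E_2Av$ equals $w(z)=\sum_a d_az_a$, so $w\in V_1$. The vector $A(w\circ\cdots\circ w)$, with $r$ factors, lies in $V_r$. Its entries on $C_3$ differ by
\[
\sum_{z\in C_2}z_1\cdots z_r\,w(z)^r=2^r\,r!\,d_1\cdots d_r .
\]
This proves the first case. If some $d_a=0$, then flip $a$ preserves $v$ and hence every vector of every $V_k$. This proves the second case.

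Thus \emph{no} mismatch in $C_1$ makes $C_3$ deviate linearly. Already in the ten-node network, any oscillators that satisfy (U) have $\Omega_3=O(\epsilon^2)$. If only one oscillator of $C_1$ is detuned, then $C_3$ synchronizes exactly.

\subsection{Exponentially large exponents from one detuned oscillator}

Take pairs $C'_l=\{\pm1\}$ for $1\leq l\leq r+2$ and quadruples
\[
C_l=\{(z_l,z_{l+1},z_{l+2})\in\{\pm1\}^3:\ z_lz_{l+1}z_{l+2}=1\}\qquad(1\leq l\leq r).
\]
Join each node of $C_l$ to its three coordinates in $C'_l$, $C'_{l+1}$, and $C'_{l+2}$. The network has $N=6r+4$ nodes, each of degree at most six.

The four sign sequences in which any three consecutive entries have product $1$ act by multiplication, and their orbits are these clusters. A group that fixes a quadruple pointwise fixes the adjacent pairs. A group that fixes a pair cannot be transitive on an adjacent quadruple. So all the clusters form one intertwined set.

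Detune only the oscillator $(1,1,1)\in C_1$, so that $v=(1+z_1+z_2+z_3)/4$ on $C_1$. Define $f_1=f_2=f_3=1$ and $f_{l+2}=f_l+f_{l+1}$ for $l\geq2$. We claim that $C'_l$ has exponent $f_l$.

The coordinate functions $z_l$, restricted to single clusters, form a basis of $V_0^\perp$. Give each copy of $z_l$ the weight $f_l$. The matrix $A$ maps a copy of $z_l$ to nonzero multiples of its copies on adjacent clusters. We have $z_l^2=1$, and on a quadruple the product of two coordinates is the third, whose weight is at most the sum of their weights. Hence $V_k$ lies in the span of $V_0$ and the basis vectors of weight at most $k$. Conversely, applying $A$ and the cluster projections to $v$ puts all copies of $z_1,z_2,z_3$ in $V_1$. The identity $z_{l+2}=z_lz_{l+1}$ then puts all copies of $z_l$ in $V_{f_l}$. This proves the claim.

The exponents along the chain are therefore the Fibonacci numbers $1,1,1,2,3,5,8,\dots$, and the largest grows exponentially with $N$.

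\subsection{Oscillators that realize the exponents}

We finally check that the hypotheses of Corollary~\ref{cor:exact}(2) can be met, with all $\overline\mu^m$ equal to one value $\overline\mu$. The construction applies to any equitable partition of a connected undirected network.

Let $g$ be a smooth vector field that points strictly into a smooth compact region $B\subset\R^n$ and has no zero in $B$. The attractor in $B$ may be periodic or chaotic. Take $H(x)=x$ and widely separated points $o_1,\dots,o_M\in\R^n$. Near $o_m+B$, set
\[
F(x,\overline\mu)=g(x-o_m)-\sigma\sum_{m'}\widetilde A_{mm'}\,(x-o_m+o_{m'}).
\]
At $\epsilon=0$, the variables $u_i=x_i-o_m$, with $i\in C_m$, obey $\dot u_i=g(u_i)-\sigma\sum_jL_{ij}u_j$. Here $L$ is the graph Laplacian, with smallest positive eigenvalue $\lambda_2$.

Choose $\sigma$ so that $\sigma\lambda_2>\sup\|Dg\|$ near $B$. Let $\cD$ consist of the states in $\cS$ whose network mean $\overline u$ lies in $B$ and for which $\sum_i\|u_i-\overline u\|^2\leq\delta^2$. For small $\delta$, the flow points strictly into $\cD$ and every state of $\cD$ is regular. Transverse vectors are orthogonal to the kernel of $L$, so they decay at least at the rate $\sigma\lambda_2-\sup\|Dg\|$.

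All these properties persist under small changes of $F$. They therefore hold on an open set of functions, which meets the residual set of Theorem~\ref{thm:sharp}. So each finite exponent found above is the exact order of $\Omega_m$ for actual oscillator systems.

\section{Discussion}
\label{sec:discussion}

Intertwining is a property of the symmetries of a network, and it does not determine how strongly one cluster responds to a mismatch in another. That response is set by the number of factors of the mismatch that must be multiplied before the network can distinguish two oscillators of the cluster. Stable clusters of one intertwined set are all nearly synchronous, as found in Ref.~\cite{cho2019}, but their deviations can differ by arbitrarily many powers of $\epsilon$.

The results have three limitations. First, the lower bound is generic. For a particular model, such as the R\"ossler oscillator, the upper bounds apply, but attainment of the exponent has to be checked from Eq.~(\ref{eq:hierarchy}). Second, (L) presupposes that nearly synchronous stationary states exist, and it yields only convergence in distribution. Rare bursts may then make the mean $\Omega_m$ larger than $\epsilon^{k_m}$. Third, our constants depend on the network and the dynamics, and we have not estimated the range of $\epsilon$ over which the power laws are accurate. Quantifying that range for large networks is a natural next problem.

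\appendix

\section{Proof of Theorem~\ref{thm:upper}}
\label{app:upper}

In this appendix and the next, only a bounded region of state space matters. We cut off $F$ and $H$ outside that region, so that all solutions exist for all time. For $k\in\{1,\dots,K,\infty\}$ put $y_k=P_kx$, and define
\[
\rho_0=\epsilon,\qquad\rho_k=\max\{\rho_{k-1},\|y_k\|^{1/k}\}\quad(1\leq k\leq K).
\]
Equation~(\ref{eq:model}) gives the exact identity
\begin{equation}
\dot y_k=\Gamma_ky_k+P_k\cF(x-y_k,\epsilon),\qquad
\Gamma_k=P_k\int_0^1D_x\cF(x-y_k+\theta y_k,\epsilon)\,d\theta\;P_k .
\label{eq:tail}
\end{equation}

For $k=\infty$ the forcing term vanishes, because $V_\infty\otimes\R^n$ is invariant. For finite $k$, put $\rho=\rho_{k-1}$ and write
\[
x-y_k=s+\sum_{1\leq a<k}\rho^a\xi_a,\qquad\epsilon=\rho\theta,
\]
with $\xi_a\in W_a\otimes\R^n$, $\|\xi_a\|\leq1$, and $0<\theta\leq1$. By Lemma~\ref{lem:selection}, the function $u\mapsto P_k\cF(s+\sum_a u^a\xi_a,u\theta)$ has no Taylor coefficient of order below $k$. Taylor's theorem at $u=\rho$ shows that, for $x$ in a fixed ball,
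\begin{equation}
\|P_k\cF(x-y_k,\epsilon)\|\leq c\,\rho_{k-1}^k,\qquad\|\Gamma_k\|\leq c .
\label{eq:forcing}
\end{equation}

In particular, $\|\dot y_l\|\leq2c\rho_l^l$ for each finite $l$. Whenever the maximum that defines $\rho_k$ is attained by $\|y_l\|^{1/l}$, this term grows at a rate of at most $2c\rho_k$. So, with $c_0=2c$, solutions that stay in the ball satisfy
\begin{equation}
\rho_k(t)\leq e^{c_0t}\rho_k(0),\qquad\|y_\infty(t)\|\leq e^{c_0t}\|y_\infty(0)\| .
\label{eq:growth}
\end{equation}

Fix $T>0$. Let $a_k(x,\epsilon)$ be the norm of the time-$T$ propagator of $\Gamma_k$, on the range of $P_k$, along the solution starting at $x$. It is continuous in $(x,\epsilon)$, including at $\epsilon=0$. Variation of constants gives
\begin{equation}
\|y_k(T)\|\leq a_k\|y_k(0)\|+c_T\,\rho_{k-1}(0)^k,
\label{eq:step}
\end{equation}
where the last term is absent for $k=\infty$.

The Jacobian $J(s)$ preserves every $V_k\otimes\R^n$. Hence the propagators of $P_kJP_k$ and $J_k$ are $P_k\Phi_tP_k$ and $\Pi_k\Phi_t\Pi_k$. In particular,
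\begin{equation}
a_k(s,0)\leq\|\Phi_T(s)\|\qquad(s\in\cS).
\label{eq:compare}
\end{equation}

Now assume (U), and choose $T$ with $\gamma e^{-\lambda T}\leq1/4$. Let $\mathcal N=\{x:\Pi_0x\in\cD,\ \|y_1\|\leq\delta\}$. By compactness, for small $\delta$ and $\epsilon$, every $x\in\mathcal N$ has all $a_k\leq1/2$ and $\Pi_0x(T)\in\cD$. If also $c_T\epsilon\leq\delta/2$, then Eq.~(\ref{eq:step}) shows that the time-$T$ map sends $\mathcal N$ into itself. Iterating Eq.~(\ref{eq:step}), we obtain
\[
\limsup_{l\to\infty}\|y_k(lT)\|\leq2c_T\limsup_{l\to\infty}\rho_{k-1}(lT)^k,\qquad
\|y_\infty(lT)\|\leq2^{-l}\|y_\infty(0)\| .
\]
Induction on $k$ gives $\limsup_l\rho_K(lT)=O(\epsilon)$, and Eq.~(\ref{eq:growth}) covers the intermediate times. Since $\cD$ is forward invariant at $\epsilon=0$, the solution eventually stays within $O(\epsilon)$ of $\cD$.

Finally, for $k=k_{ij}$, the point $x-y_k$ has equal states at $i$ and $j$. Hence $\|x_i-x_j\|\leq\sqrt2\,\|y_k\|$, which proves the theorem. \hfill$\square$

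\section{Proof of Theorem~\ref{thm:law}}
\label{app:law}

\emph{Tightness.} We show by induction on $k\leq K$ that $\rho_k/\epsilon$ is tight under $\nu_\epsilon$ as $\epsilon\to0$. This is trivial for $k=0$. Assume it for $k-1$, put $\lambda'=\lambda/(3k)$, and fix $\delta>0$.

By (L), there is $T$ with $\nu(\|\Phi_T\|\geq e^{-2k\lambda'T})<\delta$. By the induction hypothesis, there is $\kappa_0$ with $\limsup\nu_\epsilon(\rho_{k-1}>\kappa_0\epsilon)\leq\delta$. Define
\[
G=\{x:\ a_k(x,\epsilon)<e^{-2k\lambda'T},\ \rho_{k-1}\leq\kappa_0\epsilon\}.
\]
Weak convergence, the continuity of $a_k$, and Eq.~(\ref{eq:compare}) give $\limsup\nu_\epsilon(G^c)\leq2\delta$.

Consider $x\in G$ in the support of $\nu_\epsilon$ with $\rho_k\geq\kappa_1\epsilon$. Equations~(\ref{eq:growth}) and (\ref{eq:step}) give
\[
\rho_{k-1}(T)\leq e^{c_0T}\frac{\kappa_0}{\kappa_1}\,\rho_k(0),\qquad
\|y_k(T)\|\leq\Big[e^{-2k\lambda'T}+c_T\Big(\frac{\kappa_0}{\kappa_1}\Big)^k\Big]\rho_k(0)^k .
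\]
For $\kappa_1$ large, independently of $\epsilon$, it follows that $\rho_k(T)\leq e^{-\lambda'T}\rho_k(0)$.

Put $\kappa_2=e^{(c_0+\lambda')T}\kappa_1$ and
\[
\phi=\max\Big\{0,\ \ln\frac{\rho_k}{e^{c_0T}\kappa_1\epsilon}\Big\}.
\]
On the support of $\nu_\epsilon$, the increment of $\phi$ over time $T$ has three properties. It is at most $c_0T$ everywhere, by Eq.~(\ref{eq:growth}). It is at most $0$ on $G$, since either $\rho_k$ decreases or $\phi$ stays zero. It is at most $-\lambda'T$ on $G\cap\{\rho_k\geq\kappa_2\epsilon\}$. The function $\phi$ is bounded and $\nu_\epsilon$ is invariant, so the mean increment is zero. Therefore
\begin{equation}
\nu_\epsilon(\rho_k\geq\kappa_2\epsilon)\leq(1+c_0/\lambda')\,\nu_\epsilon(G^c).
\label{eq:tight}
\end{equation}
Since $c_0$ and $\lambda'$ do not depend on $\delta$, this proves tightness.

\emph{Infinite exponents.} Repeat the argument with $\lambda'=\lambda/3$, $G=\{a_\infty<e^{-\lambda'T}\}$, and $\phi=\max\{0,\ln(\|y_\infty\|/\kappa)\}$. For every $\kappa>0$, it gives
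\[
\nu_\epsilon(\|y_\infty\|\geq e^{\lambda'T}\kappa)\leq(1+c_0/\lambda')\,\nu_\epsilon(G^c).
\]
Let $\kappa\to0$, then $\epsilon\to0$, and then $T\to\infty$. We obtain $\nu_\epsilon(y_\infty\neq0)\to0$, which proves the assertion for $k_{ij}=\infty$.

\emph{The limit law.} We may now condition $\nu_\epsilon$ on the invariant set $\{y_\infty=0\}$ and use the variables of Eq.~(\ref{eq:rescale}). Their laws are tight, because $\|\xi_k\|\leq(\rho_k/\epsilon)^k$. The rescaled vector field is smooth up to $\epsilon=0$, so its time-$t$ maps converge locally uniformly to those of the hierarchy. Every weak limit is thus an invariant measure of the hierarchy under which $s$ has law $\nu$.

To prove uniqueness, take two such measures. Draw $s$ from $\nu$, and draw $\xi$ and $\xi'$ independently from their conditional laws given $s$. The joint law is invariant, because the quotient flow is invertible on the support of $\nu$. Suppose that $\xi_l=\xi'_l$ almost surely for all $l<k$. Then $\xi_k-\xi'_k$ evolves by the propagator $\Pi_k\Phi_t\Pi_k$ and tends to zero almost surely. Its law does not depend on time, so it is zero. By induction, the two measures coincide.

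The rescaled laws therefore converge to $\hat\nu$. For $k=k_{ij}$, the levels below $k$ do not contribute to $x_i-x_j$, and the levels above $k$ contribute terms that vanish in probability after division by $\epsilon^k$. The same reasoning applies to $\sigma_m=|C_m|^{-1/2}\|E_mP_1x\|$, since $E_mW_l=0$ for $1\leq l<k_m$. \hfill$\square$

\section{Proof of Theorem~\ref{thm:sharp}}
\label{app:sharp}

We perturb $F$ near short pieces of a trajectory, a strategy familiar from generic observability of networks~\cite{joly}. A weighted rescaling, like those used for nilpotent approximation in control theory~\cite{hermes}, turns the perturbations into control inputs. We use Krener's theorem~\cite{krener}: if a family of smooth vector fields generates a Lie algebra that spans every tangent space, then the set reachable from any point by following finitely many of the fields forward in time has nonempty interior.

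Fix a pair with $k_{ij}<\infty$. Write $z=(s,\xi)$ for a state of the hierarchy, and let $\Delta$ be the first component of $Z_{ij}$. By Eq.~(\ref{eq:exponent}), $\Delta$ is a nonzero linear function of $\xi_{k_{ij}}$. Let $R=1+n\dim V_\infty$, which exceeds the dimension of the space of $z$ by one.

For $h>0$, call $(F,z)$ \emph{$h$-admissible} if the following hold. The solution exists on $[0,Rh]$, and $s(t)$ is regular there. The $M$ arcs $s_m([0,Rh])$ are pairwise disjoint. There is a linear function $\pi$ on $\R^n$ with $\pi(\dot s_m(t))\neq0$ for all $m$ and $t\in[0,Rh]$. The $h$-admissible pairs form an open set.

\begin{lemma}
\label{lem:control}
Let $(F,z)$ be $h$-admissible, and let $1\leq r\leq R$. There is a smooth function $f_r(x,\mu)$, vanishing for $x$ near the arcs $s_m([0,(r-1)h])$, with the following property. For the system with $F+cf_r$ in place of $F$, started at $z$, the value $\Delta(z(rh))$ is an analytic function of $c\in\R$ that is not identically zero.
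\end{lemma}

\begin{proof}
\emph{Step 1: the perturbation.} Let $I=((r-1)h,rh)$. Near the arc $s_m(I)$, define $\tau_m(x)\in I$ and $w_m(x)$ by
\[
\pi(s_m(\tau_m(x)))=\pi(x),\qquad w_m(x)=x-s_m(\tau_m(x)).
\]
Then $w_m$ vanishes on the arc. Its derivative at $s_m(t)$ is the projection $p_m(t)$ onto $\ker\pi$ along $\dot s_m(t)$. Choose cutoff functions $\chi_m$ with disjoint compact supports, each equal to $1$ near $s_m([0,Rh])$. For $\beta>0$, put
\begin{equation}
f_r=\sum_m\chi_m(x)\Big[\beta\,U^0_m(\tau_m)(\mu-\overline\mu^m)+U^1_m(\tau_m)\,w_m+\beta\,U^2_m(\tau_m)(w_m,w_m)\Big].
\label{eq:bump}
\end{equation}
Here $U^0_m(t)$ and $U^1_m(t)$ are linear maps into $\R^n$, and $U^2_m(t)$ is a bilinear map into $\R^n$. They are smooth and compactly supported in $I$, so $f_r$ extends smoothly by zero and vanishes near the earlier arcs.

Since $f_r(s_m(t),\overline\mu^m)=0$, adding $cf_r$ to $F$ leaves $s(t)$ unchanged. The coefficients of the triangular system~(\ref{eq:hierarchy}) are then affine in $c$, so $\Delta(z(rh))$ is analytic in $c$. It remains to make it nonzero at $c=1$.

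\emph{Step 2: reduction to a control system.} Let $W=W_1\oplus\cdots\oplus W_K$. Define a commutative bilinear product on $W$ by $u*w=\Pi_{a+b}(u\circ w)$ for $u\in W_a$ and $w\in W_b$. Put $\hat A=\sum_{k\geq1}\Pi_kA\Pi_k$ and $\hat J=\sum_{k\geq1}J_k$, where $J_k$ refers to the unperturbed $F$.

Substitute $\xi_k=\beta^{2k-1}\zeta_k$ in the perturbed hierarchy on $I$. Consider a monomial in the equation for $\xi_k$ with $p$ factors from $\xi$ and $p'$ factors from $v$. The levels of its $\xi$ factors add up to $k-p'$, so the substitution multiplies it by $\beta^{1-p-2p'}$. As $\beta\to\infty$, the following terms survive.
\begin{itemize}
\item From $F$, $H$, and $U^1$, only $(p,p')=(1,0)$ survives.
\item The $U^0$ terms have $p'=1$ and an extra factor $\beta$, so only $p=0$ survives.
\item The $U^2$ terms have $p'=0$, $p\geq2$, and an extra factor $\beta$, so only $p=2$ survives.
\end{itemize}
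All other terms tend to zero, and so does the value of $\zeta$ at time $(r-1)h$. Hence $\zeta\in W\otimes\R^n$ converges to the solution of
\begin{equation}
\dot\zeta=\hat J(t)\zeta+\sum_mE_m\Big[U^0_m\Pi_1v+U^1_mp_m\zeta+U^2_m(p_m\zeta,p_m\zeta)\Big],\qquad\zeta((r-1)h)=0 .
\label{eq:control}
\end{equation}
In the last term, components are multiplied with $*$.

This system is triangular, so its solutions exist on the whole interval, and the endpoint depends continuously on the controls $U$ in $L^1$. It thus suffices to find piecewise constant controls with $\Delta(\zeta(rh))\neq0$. Smoothing them and taking $\beta$ large then completes the proof.

\emph{Step 3: the rank condition.} On $I\times(W\otimes\R^n)$, the drift of Eq.~(\ref{eq:control}) is $X_0=\partial_t+\hat J(t)\zeta$. The control fields include
\[
E_m\Pi_1v^{(\alpha)}\otimes e',\qquad
Y=E_m\ell(\zeta)\otimes e',\qquad
Y'=E_m[\ell(\zeta)*\ell(\zeta)]\otimes e' .
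\]
Here $e'$ is any standard basis vector of $\R^n$, $\ell$ is any row of $p_m(t)$, and $\ell(\zeta)\in W$ is obtained by applying $\ell$ at each node.

Let $\mathcal L$ consist of the finite combinations, with smooth functions of $t$ as coefficients, of elements of the Lie algebra generated by these fields. It is closed under brackets and has the same pointwise span as that Lie algebra. We use the following division rule. If $g_aX\in\mathcal L$ for finitely many functions $g_a(t)$ with no common zero, then $X\in\mathcal L$. Indeed, $X=\sum_ag_a(g_aX)/\sum_ag_a^2$.

Let $S$ be the subspace of all $w\in W$ such that the constant field $w\otimes e$ lies in $\mathcal L$ for every $e\in\R^n$. It contains each $\Pi_1v^{(\alpha)}$. For $w,w'\in S$ and a basis vector $e$, we have
\[
[w\otimes e,Y]=\ell(e)\,E_mw\otimes e',\qquad
[w'\otimes e,[w\otimes e,Y']]=2\ell(e)^2\,E_m(w*w')\otimes e' .
\]
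As $n\geq2$, the matrix $p_m(t)$ never vanishes, so the functions $\ell(e)$ have no common zero. By the division rule, $S$ is closed under each $E_m$ and under $*$.

Next take $w\in E_{m'}S$. Then
\[
[w\otimes e,X_0]=w\otimes D_xF(s_{m'},\overline\mu^{m'})e+\sigma\hat Aw\otimes DH(s_{m'})e .
\]
The first term on the right lies in $\mathcal L$, so the second does too. Its bracket with $Y$ is
\[
\sigma\,\ell(DH(s_{m'})e)\,E_m\hat Aw\otimes e' .
\]
By condition (b), $p_m(t)DH(s_{m'}(t))$ never vanishes. The division rule gives $E_m\hat Aw\in S$. Summing over $m$ and $m'$ shows that $S$ is closed under $\hat A$.

We conclude that $S=W$. Suppose that $W_1,\dots,W_{k-1}\subseteq S$. Modulo $V_{k-1}$, the matrix $A$ agrees with $\hat A$ on $W_k$, and the products in (ii) agree with $*$-products of elements of $S$. Hence $V_{k-1}+(S\cap W_k)$ satisfies (i)--(iii). It therefore equals $V_k$, which means that $W_k\subseteq S$.

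So $\mathcal L$ spans every tangent space. Keep the controls zero until the midpoint of $I$, so that $\zeta$ is still zero, and apply Krener's theorem there. The reachable set contains an open set of pairs $(t,\zeta)$, and hence an open set of $\zeta$ at some fixed time in $I$. Continuing with zero controls until time $rh$ applies an invertible linear map. The resulting open set contains a point with $\Delta\neq0$.
\end{proof}

Call an $h$-admissible pair $(F,z)$ \emph{bad} if $\Delta(z(rh))=0$ for all $r=1,\dots,R$.

\begin{lemma}
\label{lem:meager}
For fixed $h$, the functions $F$ that belong to no bad pair form a residual set.
\end{lemma}

\begin{proof}
Fix an $h$-admissible pair $(F_0,z_0)$, and take $f_1,\dots,f_R$ from Lemma~\ref{lem:control}. For $c\in\R^R$, let $G_r(F,z,c)$ be the value of $\Delta(z(rh))$ for the system with $F+\sum_lc_lf_l$, started at $z$. By analyticity, there are integers $d_r\geq0$ with $\partial_{c_r}^{d_r}G_r(F_0,z_0,0)\neq0$.

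Choose an open neighborhood $\mathcal U\times\mathcal V\times\mathcal C$ of $(F_0,z_0,0)$ on which the $G_r$ are defined and these derivatives remain nonzero. Shrink it so that, up to time $rh$, the cluster states avoid the supports of $f_{r+1},\dots,f_R$. Then $G_r$ does not depend on $c_{r+1},\dots,c_R$.

Fix $F\in\mathcal U$. At any common zero $(z,c)$ of the $G_r$, there are integers $0\leq e_r<d_r$ with
\[
\partial_{c_r}^{e_r}G_r=0,\qquad\partial_{c_r}^{e_r+1}G_r\neq0\qquad(1\leq r\leq R).
\]
The Jacobian of $(\partial_{c_r}^{e_r}G_r)_r$ with respect to $c$ is then triangular with nonzero diagonal. So the common zeros lie in finitely many submanifolds of codimension $R$ in $\mathcal V\times\mathcal C$. These have dimension $R-1$, and their projections to $\mathcal C\subset\R^R$ have measure zero. Hence there are arbitrarily small $c$ for which $F+\sum_lc_lf_l$ forms no bad pair with any $z\in\mathcal V$.

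Let $\mathcal V'\subset\mathcal V$ be a compact neighborhood of $z_0$, and shrink $\mathcal U$ and $\mathcal V'$ so that $\mathcal U\times\mathcal V'$ is $h$-admissible. The set of $F\in\mathcal U$ that form a bad pair with some $z\in\mathcal V'$ is closed in $\mathcal U$. We have just shown that it has empty interior, so it is nowhere dense. The space of pairs is separable and metrizable, so countably many such neighborhoods cover all $h$-admissible pairs.
\end{proof}

To finish, intersect the residual sets of Lemma~\ref{lem:meager} over all rational $h>0$ and all pairs $i,j$ with $k_{ij}<\infty$. Let $F$ lie in the intersection, and let $\hat\nu$ be as in Theorem~\ref{thm:sharp}. Suppose that $\{s\text{ regular},\ Z_{ij}=0\}$ has positive measure. It then contains a compact set $B$ of positive measure.

For all small $h$, compactness shows that $(F,z)$ is $h$-admissible for every $z\in B$. Since the flow is continuous and preserves $\hat\nu$, we have $\hat\nu\{z\in B:z(t)\notin B\}\to0$ as $t\to0$. Thus, for a small rational $h$, some $z\in B$ has $z(rh)\in B$ for all $r=1,\dots,R$. This pair $(F,z)$ is bad, which is a contradiction. \hfill$\square$

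\end{document}
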